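\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fu}{\overline{f}}
\newcommand{\fl}{\underline{f}}
\newcommand{\Pdim}{\operatorname{P-dim}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\BlackBox}{\rule{1.5ex}{1.5ex}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\BlackBox\par\medskip}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

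\begin{document}

\title{Exact Agnostic Sample Compression of Polynomial Size\\
for Classes of Real-valued Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Running Title}: Exact Sample Compression for Agnostic Regression

\begin{abstract}
In agnostic regression, a sample compression scheme is exact if the function
reconstructed from a few retained examples has an empirical risk no larger than
that of any function in the class. Attias, Hanneke, Kontorovich and Sadigurschi
asked whether, for the absolute loss, the size of such a scheme can always be
controlled by the pseudo-dimension $d$. This is the counterpart for regression
of the sample compression conjecture. We prove that a polynomial size always
suffices. A compression lemma for mixtures of functions, which involves no dual
dimension, is established first. From it we derive exact schemes of size
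$O(d^2 \ln^2(2d))$ for the $\ell_\infty$ loss and $O(d^3 \ln^2(2d))$ for the
$\ell_1$ loss. The second scheme also covers the pinball losses and the $\ell_p$
losses with $p<1$. The class and the labels are arbitrary, and the sizes depend
neither on the number of examples nor on a precision parameter. Together with a
known negative result, this determines for which $\ell_p$ losses finite
pseudo-dimension implies exact compression.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A sample compression scheme \cite{LitWar86} summarizes a sample by a bounded
number of its examples, from which a predictor can be rebuilt. For dichotomies,
Floyd and Warmuth \cite{FloWar95,War03} conjectured that the size can be linear
in the Vapnik-Chervonenkis (VC) dimension. Moran and Yehudayoff \cite{MorYeh16}
obtained an exponential bound, and Cai et al.\ \cite{Cai26} recently proved the
polynomial form of the conjecture. In that setting, the agnostic case reduces at
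once to the realizable one: it is enough to discard the examples misclassified
by a best function in the class \cite{DavMorYeh16}. This reduction is not
available in regression. A best function may fit none of the labels, and its
values are real numbers which neither the examples nor a bounded number of bits
can specify. The difficulty is real, since for the squared loss, even the
constant functions have no exact scheme of bounded size \cite{DavMorYeh16}.
Attias et al.\ \cite{AttHanKonSad24} extended this negative result to the
$\ell_p$ losses with $1<p<\infty$, and showed that linear regression does have
exact schemes for $p=1$ and $p=\infty$. They asked whether every class has an
exact scheme for the $\ell_1$ loss whose size is governed by its
pseudo-dimension $d$, and ideally equal to it.

This article settles the polynomial form of their question. Every class of
pseudo-dimension $d$ has an exact scheme of size $O(d^3 \ln^2(2d))$ for the
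$\ell_1$ loss, and more generally for all the continuous losses that are concave
on each side of the label. For the $\ell_\infty$ loss, the size is
$O(d^2 \ln^2(2d))$. We do not obtain a linear size, which would imply the
conjecture of Floyd and Warmuth.

Section~\ref{sec:framework} introduces the compression schemes and the capacity
measures. Section~\ref{sec:mixtures} establishes the compression lemma for
mixtures. The $\ell_\infty$ loss is treated in Section~\ref{sec:l-infty} and the
$\ell_1$ loss in Section~\ref{sec:l-1}. Section~\ref{sec:conclusions} sums up
and lists the questions left open. The appendix states the classical results
that we use and proves three technical lemmas.

\section{Compression schemes for agnostic regression}
\label{sec:framework}

We write $[n]=\{1,\dots,n\}$. The letter $K$ denotes universal constants, and
$K_\epsilon$ constants depending only on $\epsilon$. Their values may change
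from one occurrence to the next. Throughout, $d\in\N^*$ and
$$
k_d = d^2 \ln^2(2d).
$$

\subsection{Theoretical framework}

Let $\cX$ be a set of descriptions and $\cF$ a nonempty class of functions from
$\cX$ into $\R$. A {\em sample} is a sequence
$\mathbf{z}_n=((x_i,y_i))_{1\le i\le n}$ of $n\ge1$ examples in $\cX\times\R$.
Nothing is assumed about the labels $y_i$, and a description may occur several
times.

\begin{definition}[Admissible losses and empirical risks]
\label{def:loss}
A function $\psi$ from $\R$ into $\R_+$ is an {\em admissible loss} if it is
continuous, vanishes at $0$, and is concave on each of the half-lines
$(-\infty,0]$ and $[0,+\infty)$. The {\em empirical risks} of a function $h$ on
$\mathbf{z}_n$ are
$$
L_\psi(h)=\sum_{i=1}^n \psi\left(h(x_i)-y_i\right)
\quad\text{and}\quad
L_\infty(h)=\max_{1\le i\le n}\left|h(x_i)-y_i\right|.
$$
\end{definition}
The $\ell_1$ loss $|t|$ is admissible. So are the $\ell_p$ losses $|t|^p$ for
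$p\in(0,1)$, the pinball losses $\max(\alpha t,(\alpha-1)t)$ for
$\alpha\in(0,1)$, and the truncated loss $\min(|t|,1)$. Being nonnegative and
concave on a half-line, an admissible loss is nondecreasing on $[0,+\infty)$.
Likewise, it is nonincreasing on $(-\infty,0]$.

\begin{definition}[Message]
A {\em message} over a set $\mathcal{T}$ consists of a finite sequence of
elements of $\mathcal{T}$ and a finite binary word. Its {\em size} is the sum of
their lengths. It is {\em drawn from} $\Omega\subset\mathcal{T}$ if all the
terms of its sequence belong to $\Omega$.
\end{definition}

\begin{definition}[Exact agnostic compression scheme
\cite{DavMorYeh16,AttHanKonSad24}]
\label{def:scheme}
Let $L$ be an empirical risk. An {\em exact scheme of size $k$} for $(\cF,L)$ is
a map $\rho$ from the messages over $\cX\times\R$ to the functions from $\cX$
into $\R$ with the following property. For every sample, there is a message
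$\kappa$ of size at most $k$, drawn from its examples, such that
$$
L\left(\rho(\kappa)\right)\le\inf_{f\in\cF}L(f).
$$
\end{definition}
We speak of the {\em encoder}, which sees the sample and chooses $\kappa$, and
of the {\em decoder}, which sees only $\kappa$. As usual, $\rho(\kappa)$ need
not belong to $\cF$, and $\rho$ is not required to be computable or measurable.

\begin{remark}
\label{rem:model}
The retained examples are ordered and may be repeated, each occurrence being
counted. If they must form a subsample, then the order and the repetitions can
be recorded with $O(k\ln (2k))$ bits, which multiplies our bounds by
$O(\ln(2d))$. Several messages can be concatenated at the price of a constant
factor, by writing their lengths in unary. The decoder can thus work in stages,
the class used at one stage depending on what has already been decoded. It
returns an arbitrary value on the messages that the encoder never produces.
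\end{remark}

\subsection{Capacity measures}

A class of $\{0,1\}$-valued functions, or equivalently a family of sets,
{\em shatters} a finite set $A$ if its restrictions to $A$, called its
{\em traces} on $A$, are all of $\{0,1\}^A$. Its {\em VC dimension} is the
supremum of the cardinalities of the sets that it shatters.

\begin{definition}[Pseudo-dimension \cite{Pol90}]
The {\em pseudo-dimension} $\Pdim(\cF)$ is the VC dimension of the class of the
functions $(x,t)\mapsto\one_{\{f(x)\ge t\}}$ on $\cX\times\R$, for $f\in\cF$.
\end{definition}

\begin{definition}[Tests, mixtures and quantiles]
A {\em test} is a triplet $\omega=(x,t,\ge)$ or $\omega=(x,t,>)$, with
$(x,t)\in\cX\times\R$. A function $f$ {\em passes} it if $f(x)\ge t$,
respectively $f(x)>t$. A {\em mixture} is a finitely supported probability
measure $\nu$ on $\cF$. We write $\nu[\omega]$ for the measure of the set of the
functions passing $\omega$. For $\alpha\in(0,1)$, the {\em upper quantile} of
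$\nu$ is the function
$$
Q_{\nu,\alpha}(x)=\max\left\{t\in\R:\;\nu[(x,t,\ge)]\ge\alpha\right\}.
$$
\end{definition}
The definition of the quantile gives
\begin{equation}
\label{eq:quantile}
\nu[(x,t,\ge)]\ge\alpha\Longrightarrow Q_{\nu,\alpha}(x)\ge t,
\qquad
\nu[(x,t,>)]<\alpha\Longrightarrow Q_{\nu,\alpha}(x)\le t.
\end{equation}
Viewed as a class of $\{0,1\}$-valued functions on the set of all the tests,
$\cF$ has VC dimension $\Pdim(\cF)$ (Lemma~\ref{lemma:pdim}).

\begin{remark}[Reduction to a compact class]
\label{rem:compact}
Both of our schemes begin by retaining an example with the smallest label $a$
and an example with the largest label $b$. The decoder then replaces $\cF$ with
the closure in $[a,b]^{\cX}$, for the product topology, of the class
$\{\min(b,\max(a,f)):f\in\cF\}$. By Lemma~\ref{lemma:pdim}, the pseudo-dimension
does not increase. Neither does the infimum of any of the risks of
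Definition~\ref{def:loss}. The new class is compact, so that these risks, which
are continuous, attain their minimum on it.
\end{remark}

\section{Compression lemma for mixtures}
\label{sec:mixtures}

The master lemma states that the probabilities with which a mixture passes the
tests of an arbitrary finite set can be recovered, up to a constant error, from
$O(k_d)$ of these tests. It rests on two partial results. The {\em selection
lemma} finds changes of a measure which are visible on a small set, although they
seldom affect any given point. The {\em isolation lemma} repeats these changes
until the Sauer-Shelah lemma forces them to stop.

\subsection{Master lemma}

\begin{lemma}[Selection lemma]
\label{lemma:selection}
Let $\Omega$ and $\cC$ be nonempty finite sets, $\nu$ a probability measure on
$\cC$ and $J\in\N^*$. For $c\in\cC$, let $\cD_c$ be a family of subsets of
$\Omega$. There exist $\beta\in[0,1]$, a probability measure $\mu$ on $\Omega$,
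a set $B\subset\Omega$ with $|B|\le J$ and, for every $c\in\cC$, a measure
$\pi_c$ of total mass $\|\pi_c\|\le1$ carried by the members of $\cD_c$ that
meet $B$, such that
\begin{equation}
\label{eq:gain}
\sum_{c\in\cC}\nu(c)\,\|\pi_c\|\ge\frac{\beta}{8}
\end{equation}
and, for every $\omega\in\Omega$,
\begin{gather}
\label{eq:drift}
\sum_{c\in\cC}\nu(c)\,\pi_c\left\{E:\;\omega\in E\right\}\le\frac1J,\\
\label{eq:stop}
\nu\left\{c:\;\exists E\in\cD_c,\;\omega\in E,\;\mu(E)\le\frac1{4J}\right\}
\le\beta+\frac1J.
\end{gather}
\end{lemma}

\begin{proof}
Given a probability measure $\mu$ on $\Omega$ and
$\mathbf{s}=(s_c)\in[0,2]^{\cC}$, set $w(E)=\max(0,1-2J\mu(E))$ and
\begin{align*}
u_c(\omega)&=s_c\sum_{E\in\cD_c:\;\omega\in E}w(E),
&\tau_c(\omega)&=\min\left(1,u_c(\omega)\right),\\
\bar\tau(\omega)&=\sum_{c\in\cC}\nu(c)\tau_c(\omega),
&m_c&=J\sum_{\omega\in\Omega}\mu(\omega)\tau_c(\omega).
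\end{align*}
These quantities are continuous in $(\mu,\mathbf{s})$. Apply
Lemma~\ref{lemma:variational} to the field
$\left((\bar\tau(\omega))_\omega,(1-m_c)_c\right)$, and fix the pair
$(\mu,\mathbf{s})$ that it provides. Then $\mu$ is carried by the maximizers of
$\bar\tau$, the inequality $m_c<1$ implies $s_c=2$, and the inequality $m_c>1$
implies $s_c=0$. The last case cannot occur, since $s_c=0$ gives $m_c=0$.
Consequently,
\begin{equation}
\label{eq:majorant}
\max_{\omega\in\Omega}\bar\tau(\omega)
=\sum_{\omega\in\Omega}\mu(\omega)\bar\tau(\omega)
=\frac1J\sum_{c\in\cC}\nu(c)m_c\le\frac1J.
\end{equation}

Let $\beta=\nu\{c:m_c=1\}$. Suppose that $m_c<1$ and that $\omega\in E\in\cD_c$
with $\mu(E)\le\frac1{4J}$. Then $s_c=2$ and $w(E)\ge\frac12$, so that
$\tau_c(\omega)=1$. Thus (\ref{eq:stop}) follows from (\ref{eq:majorant}).

Draw $\omega_1,\dots,\omega_J$ independently according to $\mu$, and let
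$B=\{\omega_1,\dots,\omega_J\}$. Set
$$
W_c=s_c\sum_{E\in\cD_c:\;E\cap B\ne\emptyset}w(E),
$$
and let $\pi_c$ give the mass $s_cw(E)/\max(1,W_c)$ to each $E\in\cD_c$ meeting
$B$. Then $\|\pi_c\|=\min(1,W_c)$ and $\pi_c\{E:\omega\in E\}\le\tau_c(\omega)$.
By (\ref{eq:majorant}), Inequality~(\ref{eq:drift}) holds for all $\omega$,
whatever the outcome of the draw.

It remains to find an outcome satisfying (\ref{eq:gain}). Fix $c$ such that
$m_c=1$. For $r\in[J]$, let $\varphi_r\in[0,1]$ be the fraction of the sum
$u_c(\omega_r)$ contributed by the sets $E$ that contain no $\omega_{r'}$ with
$r'\ne r$. If this sum vanishes, set $\varphi_r=1$. No set $E$ contributes for
two values of $r$, hence
$$
W_c\ge Y,\quad\text{where}\quad Y=\sum_{r=1}^J\tau_c(\omega_r)\varphi_r.
$$
Since $w(E)>0$ implies $\mu(E)<\frac1{2J}$, the union bound gives
$\E[\varphi_r\mid\omega_r]\ge\frac12$. Therefore
$\E[Y]\ge\frac{m_c}2=\frac12$. Moreover, since $0\le\tau_c\le1$,
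$$
\E\left[Y^2\right]
\le\E\Bigg[\bigg(\sum_{r=1}^J\tau_c(\omega_r)\bigg)^2\Bigg]
\le m_c+m_c^2=2.
$$
For all $y\ge0$, we have $\min(1,y)\ge\frac y2-\frac{y^2}{16}$. It follows that
$\E[\|\pi_c\|]\ge\frac14-\frac18=\frac18$. The expectation of the left-hand side
of (\ref{eq:gain}) is thus at least $\frac\beta8$, and some outcome satisfies
this inequality.
\end{proof}

\begin{lemma}[Isolation lemma]
\label{lemma:isolation}
Let $\Omega$ be a nonempty finite set and $\cC\subset\{0,1\}^\Omega$ a class of
VC dimension at most $d$. Let $\nu$ be a probability measure on $\cC$ and
$\delta\in(0,\frac12)$. There exist a set $A\subset\Omega$ with
$|A|\le K_\delta k_d$ and a probability measure $\tilde\nu$ on $\cC$ such that,
for every $\omega\in\Omega$,
\begin{gather}
\label{eq:marginals}
\left|\tilde\nu\{c:c(\omega)=1\}-\nu\{c:c(\omega)=1\}\right|\le\delta,\\
\label{eq:isolated}
\tilde\nu\left\{c:\;\exists c'\in\cC,\;c'_{|A}=c_{|A},\;
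c'(\omega)\ne c(\omega)\right\}\le2\delta.
\end{gather}
\end{lemma}

\begin{proof}
Let $T=\lceil K_\delta\,d\ln(2d)\rceil$ and $J=\lceil T/\delta\rceil$, where the
constant is large enough for
\begin{equation}
\label{eq:choice-of-T}
\frac{T\delta}{8}>d\log_2(TJ+1)
\end{equation}
to hold for all $d\in\N^*$. We construct pairs $(A_t,\nu_t)$, starting from
$(A_0,\nu_0)=(\emptyset,\nu)$. For $c,c'\in\cC$, let
$E(c,c')=\{\omega:c(\omega)\ne c'(\omega)\}$. At step $t$, apply
Lemma~\ref{lemma:selection} to the measure $\nu_t$ and the families
$$
\cD_c=\left\{E(c,c'):\;c'\in\cC\setminus\{c\},\;c'_{|A_t}=c_{|A_t}\right\}.
$$
If $\beta\le\delta$, the construction stops. Otherwise, let $\xi$ be distributed
according to $\nu_t$, and define $\xi'$ as follows. Given $\xi=c$, it equals
$c'\ne c$ with probability $\frac12\pi_c(E(c,c'))$, and it equals $c$ with the
remaining probability. Let $\nu_{t+1}$ be the distribution of $\xi'$ and
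$A_{t+1}=A_t\cup B$. By (\ref{eq:drift}),
\begin{equation}
\label{eq:one-step}
\forall\omega\in\Omega,\quad
\mathbb{P}\left(\xi'(\omega)\ne\xi(\omega)\right)\le\frac1{2J}.
\end{equation}

Let $H$ denote the Shannon entropy in base $2$. The variables $\xi$ and $\xi'$
coincide on $A_t$, and conditioning does not increase entropy. Thus,
$$
H\big(\xi'_{|A_{t+1}}\big)
=H\big(\xi_{|A_t}\big)+H\big(\xi'_{|B}\;\big|\;\xi_{|A_t}\big)
\ge H\big(\xi_{|A_t}\big)+H\big(\xi'_{|B}\;\big|\;\xi\big).
$$
Given $\xi=c$, the event $\xi'_{|B}\ne c_{|B}$ has probability
$\frac12\|\pi_c\|$, because $\pi_c$ is carried by sets meeting $B$. The binary
entropy of $q\in[0,\frac12]$ is at least $2q$. By (\ref{eq:gain}), the last
conditional entropy is therefore at least $\frac\delta8$.

If $T$ steps were completed, the trace on $A_T$ would have entropy at least
$\frac{T\delta}8$ under $\nu_T$. But $|A_T|\le TJ$, so that by
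Lemma~\ref{lemma:sauer}, this trace takes at most $(TJ+1)^d$ values. This
contradicts (\ref{eq:choice-of-T}). The construction thus stops at some step
$t<T$. Set $\tilde\nu=\nu_t$. Summing (\ref{eq:one-step}) over the steps gives
(\ref{eq:marginals}).

Let $\mu$ be the measure obtained at the last step. The sets $E(c,c')$ form a
family of VC dimension at most $10d$ (Lemma~\ref{lemma:sauer}). By
Lemma~\ref{lemma:nets}, some set $A'$ of cardinality at most $KdJ\ln(4J)$ meets
all those whose measure exceeds $\frac1{4J}$. Let $A=A_t\cup A'$. Then
$$
|A|\le TJ+KdJ\ln(4J)\le K_\delta k_d.
$$
If $c$ and $c'$ agree on $A$ and differ at $\omega$, then $E(c,c')$ belongs to
$\cD_c$, contains $\omega$, and has measure at most $\frac1{4J}$. Hence
(\ref{eq:stop}) bounds the left-hand side of (\ref{eq:isolated}) by
$\beta+\frac1J\le2\delta$.
\end{proof}

\begin{lemma}[Compression of mixtures]
\label{lemma:master}
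Let $\Pdim(\cF)\le d$ and $\epsilon\in(0,\frac12)$. There exists a map from the
messages over the set of the tests to the mixtures on $\cF$ with the following
property. For every finite set $\Omega$ of tests and every mixture $\nu$, some
message drawn from $\Omega$, of size at most $K_\epsilon k_d$, is mapped to a
mixture $\nu'$ satisfying
$$
\forall\omega\in\Omega,\quad\left|\nu'[\omega]-\nu[\omega]\right|\le\epsilon.
$$
\end{lemma}

\begin{proof}
For every finite set $A$ of tests, fix in advance a set $\cF_A\subset\cF$
containing exactly one function for each trace of $\cF$ on $A$. By
Lemma~\ref{lemma:sauer}, $|\cF_A|\le(|A|+1)^d$.

We may assume that $\Omega$ is nonempty. Apply Lemma~\ref{lemma:isolation}, with
$\delta=\frac\epsilon6$, to the class $\cC$ of the traces of $\cF$ on $\Omega$
and to the image of $\nu$. Associate with each $c\in\cC$ the function of $\cF_A$
having the same trace on $A$, and let $p$ be the image of $\tilde\nu$ under this
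map. By (\ref{eq:marginals}) and (\ref{eq:isolated}),
\begin{equation}
\label{eq:p-close}
\forall\omega\in\Omega,\quad
\left|p[\omega]-\nu[\omega]\right|\le3\delta=\frac\epsilon2.
\end{equation}

The encoder sends $A$, and then describes an approximation of $p$ by
multiplicative updates. Let $\alpha=\frac\epsilon2$ and let $p_0$ be uniform on
$\cF_A$. Suppose that $|p_t[\omega]-p[\omega]|>\alpha$ for some
$\omega\in\Omega$. Then $p(G)-p_t(G)>\alpha$, where $G$ is either the set of the
functions of $\cF_A$ passing $\omega$ or its complement. The encoder sends
$\omega$ and one bit specifying $G$. Both sides define $p_{t+1}$ as the
probability measure proportional to $p_t\,e^{\alpha\one_G}$. By Hoeffding's
lemma, the relative entropy satisfies
\begin{align*}
\mathrm{KL}(p\,\|\,p_t)-\mathrm{KL}(p\,\|\,p_{t+1})
&=\alpha p(G)-\ln\left(\E_{p_t}\left[e^{\alpha\one_G}\right]\right)\\
&\ge\alpha\left(p(G)-p_t(G)\right)-\frac{\alpha^2}8\ge\frac{\alpha^2}2.
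\end{align*}
Since $\mathrm{KL}(p\,\|\,p_0)\le d\ln(|A|+1)$, there are at most
$2\alpha^{-2}d\ln(|A|+1)\le K_\epsilon k_d$ updates. The last measure $\nu'$ is
within $\alpha$ of $p$ on every test of $\Omega$, and (\ref{eq:p-close})
completes the proof.
\end{proof}

\subsection{Comparison with the state of the art}

When $\cF$ is $\{0,1\}$-valued and $\nu$ is a Dirac measure, rounding $\nu'$
gives a scheme for dichotomies of size $O(k_d)$. That result is due to Cai et
al.\ \cite{Cai26}, and we claim no novelty for it. Its logarithmic factors have
since been removed by Y.~Huang, by W.~Huang and Lu, and by Li (see the account
in \cite{HanSha26}). In our applications, the desired outcomes of the tests need
not be those of any single function. This is why we need general mixtures and
give a complete proof. The classical way to handle a mixture is to sample from
it, as in \cite{MorYeh16}. The number of functions required is then governed by
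the dual VC dimension, which can be exponential in $d$. Above, uniformity over
the tests comes instead from (\ref{eq:majorant}), a bound fixed before the set
$B$ is drawn.

Several ingredients have antecedents. Representing a concept as a majority of
concepts that are determined by few points is an idea of Eshel and Kaplan
\cite{EshKap21} and of Bays, Kaplan and Simon \cite{BayKapSim}. The proof of
Lemma~\ref{lemma:selection}, an equilibrium followed by a random rounding that
serves a constant fraction of the population, follows the pattern of stable
committee selection \cite{JiaMunWan20}. Describing a distribution by the list of
its multiplicative updates is standard (see for instance \cite{HarRot10}).

\section{Scheme for the $\ell_\infty$ loss}
\label{sec:l-infty}

This loss is the simpler of the two, because a single real number, the value of
the risk, determines the constraint imposed by each example.

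\subsection{State of the art}

An exact scheme of size linear in the dimension is known for linear regression
\cite{AttHanKonSad24}. For general classes, Hanneke, Kontorovich and Sadigurschi
\cite{HanKonSad19} reconstruct a realizable sample by a median of functions, up
to a uniform error $\epsilon$. Their size involves the fat-shattering dimensions
of the class and of its dual at a scale proportional to $\epsilon$. Attias,
Hanneke and Ramaswami \cite{AttHanRam25} reduce approximate compression in
regression to compression for dichotomies. Their general reduction loses a
factor $\ln(1/\epsilon)$, which they remove under additional hypotheses on the
binary scheme.

\subsection{Polynomial dependency on $d$}

The optimal value of the risk may depend on the whole sample. We replace it with
a lower bound that depends on $O(d)$ examples. No function in the class need
attain this bound, but the median of a mixture does.

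\begin{theorem}
\label{theorem:l-infty}
If $\Pdim(\cF)\le d$, then $(\cF,L_\infty)$ has an exact scheme of size at most
$Kd^2\ln^2(2d)$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:compact}, we may assume that $\cF$ is compact. For every
fixed $\eta\ge0$, the sets $\{i\in[n]:|f(x_i)-y_i|>\eta\}$, $f\in\cF$, form a
family $\mathcal{R}_\eta$ of VC dimension at most $10d$
(Lemmas~\ref{lemma:sauer} and~\ref{lemma:pdim}). Let $m\le Kd$ be a length for
which Lemma~\ref{lemma:nets} provides $\frac18$-approximations of such families.
Set
$$
\eta_0=\max_{(i_1,\dots,i_m)\in[n]^m}\;\min_{f\in\cF}\;\max_{r\in[m]}
\left|f(x_{i_r})-y_{i_r}\right|.
$$
Then $\eta_0\le\min_{f\in\cF}L_\infty(f)$. The encoder sends $m$ examples
attaining the maximum, so that the decoder knows $\eta_0$.

Let $\mu$ be a probability measure on $[n]$, and take a $\frac18$-approximation
of $\mu$ of length $m$ for $\mathcal{R}_{\eta_0}$. By definition of $\eta_0$,
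some $f\in\cF$ has an error at most $\eta_0$ on all its terms. This function
satisfies $\mu\{i:|f(x_i)-y_i|>\eta_0\}\le\frac18$. Since
$\mathcal{R}_{\eta_0}$ is finite, the minimax theorem yields a mixture $\nu$
such that
$$
\forall i\in[n],\quad\nu\left\{f:\;|f(x_i)-y_i|>\eta_0\right\}\le\frac18.
$$
Apply Lemma~\ref{lemma:master} to $\nu$, with $\epsilon=\frac18$ and the tests
$(x_i,y_i-\eta_0,\ge)$ and $(x_i,y_i+\eta_0,>)$ for $i\in[n]$. Each of these
tests is specified by one example and one bit. From a message of size at most
$Kk_d$, the decoder thus obtains a mixture $\nu'$ such that, for all $i$,
$$
\nu'[(x_i,y_i-\eta_0,\ge)]\ge\frac34
\quad\text{and}\quad
\nu'[(x_i,y_i+\eta_0,>)]\le\frac14.
$$
It returns $h=Q_{\nu',1/2}$. By (\ref{eq:quantile}), $L_\infty(h)\le\eta_0$.
\end{proof}

\subsection{Discussion}

On a realizable sample, the scheme of Theorem~\ref{theorem:l-infty} recovers all
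the labels exactly. Up to the logarithmic factors, it matches the best bound
known for dichotomies, and a bound $o(d^2)$ would improve on that one. The size
cannot be smaller than $d$ in general. Indeed, consider the indicator functions
of the sets of cardinality at most $d$ in an infinite domain. On $n$ given
points, they produce at least $\binom nd$ labelings, whereas only $O(n^k)$
messages of size at most $k$ are available. These two limitations also apply to
the $\ell_1$ loss.

\section{Scheme for the $\ell_1$ loss}
\label{sec:l-1}

For a sum of losses, no single number tells the decoder what is required at each
example. Errors made at some examples must be compensated exactly by gains made
at others.

\subsection{State of the art}

For $p\in(0,+\infty)$, let $L_p(h)=\sum_{i=1}^n|h(x_i)-y_i|^p$. The reference
results are the following. The case $p=2$ of the second one goes back to
\cite{DavMorYeh16}.

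\begin{theorem}[After Attias et al.\ \cite{AttHanKonSad24}]
\label{theorem:AHKS}
The class of the affine functions on $\R^d$ has exact schemes of size $O(d)$ for
$L_1$ and for $L_\infty$. For $1<p<+\infty$, the class of the constant functions
has no exact scheme of finite size for $L_p$.
\end{theorem}
The positive part relies on linear programming: a minimizer is determined by a
few examples. For a general class, this is no longer so. Returning a member of
the class is also too expensive. Already for dichotomies, the worst-case size of
such {\em proper} schemes is $2^{\Theta(d)}$ \cite{Che26,HanSha26}. For general
classes, the agnostic schemes in the literature known to us
\cite{AttHanKonSad24,AttHanRam25,ZhaYanWan26} guarantee the optimal risk only up
to a positive error.

\subsection{Polynomial dependency on $d$}

The scheme has two stages. The first one encloses a minimizer $f^*$ between two
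functions that the decoder can compute, in such a way that no label lies
strictly between them. On the resulting intervals, the $\ell_1$ loss is affine.
The second stage chooses an endpoint of each interval, and does at least as well
as $f^*$ for this affine objective.

In the first stage, the tests $(x_i,f^*(x_i),\ge)$ cannot be transmitted. We
raise their thresholds to values taken by functions that have short
descriptions.

\begin{lemma}[Envelope lemma]
\label{lemma:envelope}
Let $\cF\subset[a,b]^{\cX}$ be compact, with $\Pdim(\cF)\le d$. There exists a
map from the messages over $\cX\times\R$ to the real-valued functions on $\cX$
with the following property. Let $\mathbf{z}_n$ be a sample and let $f^*\in\cF$
be such that $I=\{i\in[n]:f^*(x_i)\le y_i\}$ is nonempty. Then some message
drawn from $\mathbf{z}_n$, of size at most $Kdk_d$, is mapped to a function
$\fu$ satisfying
$$
\forall i\in[n],\;\;\fu(x_i)\ge f^*(x_i)
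\qquad\text{and}\qquad
\forall i\in I,\;\;\fu(x_i)\le y_i.
$$
\end{lemma}

\begin{proof}
Let $\epsilon=\frac1{100}$, and let $m\le Kd$ be a length for which
Lemma~\ref{lemma:nets} provides $\epsilon$-approximations in VC dimension $d$.

\paragraph{Functions with short names}
Let $O$ and $O'$ be two sequences of $m$ elements of $\cX\times\R$, and let
$$
\cF(O')=\left\{f\in\cF:\;f(x)\le y\text{ for every term }(x,y)\text{ of }O'\right\}.
$$
Suppose that this compact class is nonempty. The vectors of the values taken by
its members at the $m$ descriptions of $O$ form a compact subset of $\R^m$. By
Lemma~\ref{lemma:list}, there is a list of $2^m$ functions of $\cF(O')$, not
necessarily distinct, such that every $f\in\cF(O')$ satisfies $g\ge f$ on at
least $\frac m{12}$ terms of $O$ for some $g$ in the list. Fix such a list in
advance for every pair $(O,O')$.

Let $\cN$ be the union of the lists for which the terms of $O$ are examples of
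the sample and those of $O'$ are examples with indices in $I$. This set is
finite. Each of its members has a {\em name}: a message of size $3m$ made up of
$O$, $O'$ and a position in the list.

\paragraph{A mixture of these functions}
Let $\mu$ and $\mu'$ be probability measures on $[n]$ and $I$ respectively. As
$f$ ranges over $\cF$, the sets $\{i\in[n]:f(x_i)\ge f^*(x_i)\}$ form a family
of VC dimension at most $d$, and so do the sets $\{i\in I:f(x_i)>y_i\}$. Let $O$
be given by an $\epsilon$-approximation of $\mu$ for the first family, and $O'$
by an $\epsilon$-approximation of $\mu'$ for the second one. Since
$f^*\in\cF(O')$, the list of $(O,O')$ contains a function $g$ such that
$$
\mu\left\{i:\;g(x_i)\ge f^*(x_i)\right\}\ge\frac1{12}-\epsilon
\quad\text{and}\quad
\mu'\left\{i:\;g(x_i)>y_i\right\}\le\epsilon.
$$
Consider the finite game whose rows are the functions $g\in\cN$. It has one
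column for each $i\in[n]$, with payoff
$\one_{\{g(x_i)\ge f^*(x_i)\}}-\frac1{12}+\epsilon$, and one more column for
each $i\in I$, with payoff $\epsilon-\one_{\{g(x_i)>y_i\}}$. We have just shown
that against every distribution on the columns, some row has a nonnegative
expected payoff. By the minimax theorem, there is a mixture $\nu$ carried by
$\cN$ such that
\begin{equation}
\label{eq:named-mixture}
\forall i\in[n],\;\;\nu[(x_i,f^*(x_i),\ge)]\ge\frac1{12}-\epsilon
\qquad\text{and}\qquad
\forall i\in I,\;\;\nu[(x_i,y_i,>)]\le\epsilon.
\end{equation}

\paragraph{Transmission of the mixture}
For $i\in[n]$, let
$$
\theta_i=\min\left\{g(x_i):\;g\in\cN,\;g(x_i)\ge f^*(x_i)\right\}.
$$
This set is nonempty by (\ref{eq:named-mixture}). Since $\nu$ is carried by
$\cN$, we have $\nu[(x_i,\theta_i,\ge)]=\nu[(x_i,f^*(x_i),\ge)]$. Apply
Lemma~\ref{lemma:master} to the class $\cF$, the mixture $\nu$ and the set
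$$
\Omega=\left\{(x_i,\theta_i,\ge):i\in[n]\right\}
\cup\left\{(x_i,y_i,>):i\in I\right\}.
$$
One bit gives the kind of a test of $\Omega$. A test of the second kind is then
specified by one example. A test of the first kind is specified by one example
and the name of a function $g\in\cN$ with $g(x_i)=\theta_i$. The message of
Lemma~\ref{lemma:master} can thus be transmitted with a total size at most
$Kmk_d\le Kdk_d$. The mixture $\nu'$ obtained by the decoder satisfies
$$
\nu'[(x_i,\theta_i,\ge)]\ge\frac1{12}-2\epsilon>\frac1{20}\quad(i\in[n]),
\qquad
\nu'[(x_i,y_i,>)]\le2\epsilon<\frac1{20}\quad(i\in I).
$$
By (\ref{eq:quantile}) and the inequalities $\theta_i\ge f^*(x_i)$, the function
$\fu=Q_{\nu',1/20}$ has the required properties.
\end{proof}

The second stage uses the binary expansion of a function. A digit of high order
is expensive to describe. However, it is needed only if it improves the
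objective by a correspondingly large amount. Then either a small part of this
improvement is enough, or the sample is so varied that the description can be
encoded in the choice of a few of its points.

\begin{lemma}[Compression for linear objectives]
\label{lemma:linear}
Let $\cG$ be a nonempty class of functions from $\cX$ into $[0,1]$, with
$\Pdim(\cG)\le d$. There exists a map from the messages over $\cX$ to the
functions from $\cX$ into $\{0,1\}$ with the following property. For all
$(x_i)\in\cX^n$, $(\sigma_i)\in\R^n$ and $g\in\cG$, some message drawn from
$\{x_1,\dots,x_n\}$, of size at most $Kk_d$, is mapped to a function $h$
satisfying
$$
\sum_{i=1}^n\sigma_ih(x_i)\ge\sum_{i=1}^n\sigma_ig(x_i).
$$
\end{lemma}

\begin{proof}
Write $\Lambda(h)=\sum_{i=1}^n\sigma_ih(x_i)$. For $j\in\N^*$, let
$g_j(x)\in\{0,1\}$ be the parity of the number of integers $e\in[2^j-1]$ such
that $g(x)\ge e2^{-j}$. This is the $j$-th binary digit of $g(x)$, with the
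convention that all the digits of the number $1$ are equal to $1$. Hence
\begin{equation}
\label{eq:digits}
\Lambda(g)=\sum_{j\ge1}2^{-j}\Lambda(g_j).
\end{equation}

\paragraph{Description of one digit}
Let $k\le Kk_d$ be a positive integer bounding the size in
Lemma~\ref{lemma:master} for $\epsilon=\frac13$. Apply that lemma to the class
$\cG$, the Dirac measure at $g$ and the tests $(x_i,e2^{-j},\ge)$, for $i\in[n]$
and $e\in[2^j-1]$. Then $g$ passes such a test $\omega$ if and only if
$\nu'[\omega]>\frac12$. Therefore, the function
\begin{equation}
\label{eq:decoded-digit}
x\longmapsto
\left|\left\{e\in[2^j-1]:\;\nu'[(x,e2^{-j},\ge)]>\tfrac12\right\}\right|
\bmod 2
\end{equation}
agrees with $g_j$ at all the points $x_i$.

Let $\mathbf{a}\in\cX^k$ list the descriptions appearing in the tests of the
message, padded with copies of $x_1$. Given $\mathbf{a}$ and $j$, the message is
specified by the number of its tests, their numerators $e$ and its binary word.
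There are at most $(k+1)2^{jk}2^{k+1}\le2^{(j+3)k}$ possibilities. For every
$\mathbf{a}\in\cX^k$, fix in advance an enumeration $h_1,h_2,\dots$, with
repetitions, of the functions (\ref{eq:decoded-digit}) arising from all these
possibilities, by increasing values of $j$. We have shown that for every $j$,
there are a sequence $\mathbf{a}$ of points $x_i$ and an index
\begin{equation}
\label{eq:index}
M\le2^{(j+4)k}
\end{equation}
such that $h_M$ agrees with $g_j$ at all the points $x_i$.

\paragraph{Choice of a digit}
Choose $j_0\in\{1,2,3\}$ maximizing $\Lambda(g_{j_0})$. By (\ref{eq:index}), $k$
points and $7k$ bits specify a $\{0,1\}$-valued function $h_0$ with
$\Lambda(h_0)=\Lambda(g_{j_0})$. The encoder sends them. Let
$\Delta=\Lambda(g)-\Lambda(h_0)$. If $\Delta\le0$, the decoder is told to return
$h_0$. Otherwise, (\ref{eq:digits}) gives
$$
\sum_{j\ge4}2^{-j}\left(\Lambda(g_j)-\Lambda(h_0)\right)\ge\Delta>0.
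$$
Since $\sum_{j\ge4}2^{-j/2}<1$, there is an integer $j\ge4$ such that
\begin{equation}
\label{eq:amplified}
\Lambda(g_j)-\Lambda(h_0)\ge2^{j/2}\Delta.
\end{equation}
Let $\mathbf{a}$ and $M$ correspond to this digit, so that $M\le2^{2jk}$. The
encoder sends $\mathbf{a}$, but neither $j$ nor $M$. For every $x\in\cX$, the
decoder now knows the infinite binary sequence
$$
\operatorname{sig}(x)=\left(h_1(x),h_2(x),\dots\right).
$$
Partition $[n]$ according to the first $M$ terms of $\operatorname{sig}(x_i)$,
and let $N$ be the number of blocks. One bit tells the decoder which of the
following cases holds.

\paragraph{First case: $N\le2^{j/2}$}
By (\ref{eq:amplified}), some block $P$ satisfies
$$
\sum_{i\in P}\sigma_i\left(h_M(x_i)-h_0(x_i)\right)\ge\Delta.
$$
The function $h_M$ takes a single value $v$ at the points of this block. The
encoder sends $v$ and two points $x^-$ and $x^+$ of the block, whose sequences
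are respectively the smallest and the largest in the lexicographic order. The
decoder sets $h(x)=v$ if
$\operatorname{sig}(x^-)\le\operatorname{sig}(x)\le\operatorname{sig}(x^+)$ in
that order, and $h(x)=h_0(x)$ otherwise. The sequences with a given prefix form
an interval, so that the condition holds for $x_i$ exactly when $i\in P$. Thus
$\Lambda(h)\ge\Lambda(h_0)+\Delta=\Lambda(g)$.

\paragraph{Second case: $N>2^{j/2}$}
Then $N\ge2$ and $M\le2^{2jk}\le N^{4k}$. By Lemma~\ref{lemma:coding} with
$r=4k$, there are $12k+6$ points among the $x_i$, possibly repeated, whose
sequences are mapped to $M$ by the fixed function $\Phi$. The encoder sends them
and the decoder returns $h=h_M$. By (\ref{eq:amplified}),
$\Lambda(h)=\Lambda(g_j)\ge\Lambda(g)$.

\medskip\noindent
In all cases, the size of the message is at most $Kk$.
\end{proof}

\begin{theorem}
\label{theorem:l-1}
If $\Pdim(\cF)\le d$, then for every admissible loss $\psi$, and in particular
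for the $\ell_1$ loss, $(\cF,L_\psi)$ has an exact scheme of size at most
$Kd^3\ln^2(2d)$. The reconstruction map does not depend on $\psi$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:compact}, we may assume that $\cF$ is a compact subset of
$[a,b]^{\cX}$, where $a$ and $b$ are the extreme labels. Let $f^*\in\cF$
minimize $L_\psi$. Apply Lemma~\ref{lemma:envelope} to $f^*$. Apply it a second
time to the function $-f^*$, the class $-\cF$ and the labels $-y_i$. The set $I$
is nonempty both times, by the choice of $a$ and $b$. From a message of size at
most $Kdk_d$, the decoder obtains two functions $\fl$ and $\fu$ such that for
every $i\in[n]$,
\begin{equation}
\label{eq:bracket}
\fl(x_i)\le f^*(x_i)\le\fu(x_i)\le y_i
\quad\text{or}\quad
y_i\le\fl(x_i)\le f^*(x_i)\le\fu(x_i).
\end{equation}

For $f\in\cF$, set
$$
g_f(x)=\min\left(1,\max\left(0,\frac{f(x)-\fl(x)}{\fu(x)-\fl(x)}\right)\right)
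$$
if $\fl(x)<\fu(x)$, and $g_f(x)=0$ otherwise. The class
$\cG=\{g_f:f\in\cF\}$ is known to the decoder, and $\Pdim(\cG)\le d$ by
Lemma~\ref{lemma:pdim}. Let $g=g_{f^*}$ and
$$
\sigma_i=\psi\left(\fl(x_i)-y_i\right)-\psi\left(\fu(x_i)-y_i\right).
$$
For every $i$, we have $f^*(x_i)=(1-g(x_i))\fl(x_i)+g(x_i)\fu(x_i)$. By
(\ref{eq:bracket}), the function $t\mapsto\psi(t-y_i)$ is concave on the
interval $[\fl(x_i),\fu(x_i)]$. Summing the resulting inequalities gives
\begin{equation}
\label{eq:concavity}
L_\psi(f^*)\ge L_\psi(\fl)-\sum_{i=1}^n\sigma_ig(x_i).
\end{equation}
With a further message of size at most $Kk_d$, the decoder obtains the function
$h$ of Lemma~\ref{lemma:linear}. It returns $\hat f=(1-h)\fl+h\fu$. Since $h$
takes its values in $\{0,1\}$,
$$
L_\psi(\hat f)=L_\psi(\fl)-\sum_{i=1}^n\sigma_ih(x_i)
\le L_\psi(\fl)-\sum_{i=1}^n\sigma_ig(x_i)\le L_\psi(f^*),
$$
where the last step is (\ref{eq:concavity}). Only the encoder has used $\psi$.
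\end{proof}

\subsection{Discussion}

The constant functions have pseudo-dimension $1$. Combining
Theorems~\ref{theorem:l-infty}, \ref{theorem:AHKS} and~\ref{theorem:l-1} thus
gives a complete classification of the $\ell_p$ losses.

\begin{corollary}
Let $p\in(0,+\infty]$. Every class of finite pseudo-dimension has an exact
scheme of finite size for $L_p$ if and only if $p\le1$ or $p=+\infty$. In that
case, the size can be taken polynomial in the pseudo-dimension.
\end{corollary}

The bound of Theorem~\ref{theorem:l-1} exceeds that of
Theorem~\ref{theorem:l-infty} by a factor $d$. This factor has a single source:
in Lemma~\ref{lemma:envelope}, each threshold $\theta_i$ is specified by $O(d)$
examples. It disappears when the envelopes are available for free. For instance,
if the labels take only the two values $a$ and $b$, as in the estimation of a
class posterior probability, then the constants $\fl=a$ and $\fu=b$ satisfy
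(\ref{eq:bracket}). The size is then $O(d^2\ln^2(2d))$.

Improper reconstruction is essential. A polynomial scheme always returning a
member of the class would apply to dichotomies, and contradict the exponential
lower bound of Hanneke and Shaeiri \cite{HanSha26}.

\section{Conclusions and open questions}
\label{sec:conclusions}

Every class of real-valued functions has exact agnostic compression schemes of
size polynomial in its pseudo-dimension, for the $\ell_\infty$ loss and for all
the admissible losses, the $\ell_1$ loss included. Both results follow from a
compression lemma for mixtures, in which the Sauer-Shelah lemma bounds the
length of an entropy increment argument.

Two questions remain. The first one is whether the $\ell_1$ loss also allows a
nearly quadratic size. Our proof would give it if the thresholds of
Lemma~\ref{lemma:envelope} could share their names. The second one is whether a
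linear size is possible. A positive answer would prove the sample compression
conjecture for dichotomies.

\appendix

\section{Basic results and technical lemmas}

The first three statements are classical.

\begin{lemma}[Sauer-Shelah lemma \cite{Sau72,She72}]
\label{lemma:sauer}
A family of VC dimension at most $d$ has at most
$\sum_{j=0}^d\binom qj\le(q+1)^d$ traces on a set of $q$ points. Given two such
families, the unions of a member of the first one and a member of the second one
form a family of VC dimension at most $10d$. The same holds for the symmetric
differences.
\end{lemma}
The last two assertions follow from the bound
$\sum_{j=0}^d\binom qj\le(eq/d)^d$ for $q=10d$, since $(10e)^{2}<2^{10}$.

\begin{lemma}[Nets \cite{HauWel87,BluEhrHauWar89} and approximations
\cite{LiLonSri01}]
\label{lemma:nets}
Let $\mathcal{R}$ be a family of subsets of a finite set $\Omega$, of VC
dimension at most $d$. Let $\mu$ be a probability measure on $\Omega$ and
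$\epsilon\in(0,\frac12]$.
\begin{enumerate}
\item Some subset of $\Omega$ of cardinality at most
$K\frac d\epsilon\ln\frac1\epsilon$ meets every $R\in\mathcal{R}$ such that
$\mu(R)>\epsilon$.
\item For every integer $m\ge Kd\epsilon^{-2}$, there is a sequence
$(\omega_r)\in\Omega^m$, called an {\em $\epsilon$-approximation} of $\mu$, such
that $\left|\frac1m|\{r:\omega_r\in R\}|-\mu(R)\right|\le\epsilon$ for all
$R\in\mathcal{R}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[After Hartman and Stampacchia \cite{HarSta66}]
\label{lemma:variational}
Let $Z$ be a nonempty compact convex subset of $\R^q$ and $V$ a continuous map
from $Z$ into $\R^q$. There exists $z\in Z$ such that
$\langle V(z),z'-z\rangle\le0$ for all $z'\in Z$.
\end{lemma}
This is Brouwer's theorem, applied to the map sending $z$ to the projection of
$z+V(z)$ onto $Z$.

\begin{lemma}
\label{lemma:pdim}
The VC dimension of $\cF$ on the set of the tests is $\Pdim(\cF)$. The
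pseudo-dimension does not increase when $\cF$ is replaced with its closure for
the product topology, or with $\{x\mapsto\phi_x(f(x)):f\in\cF\}$, where each
$\phi_x$ is a nondecreasing function from $\R$ into $\R$.
\end{lemma}

\begin{proof}
Consider the following condition on points $x_1,\dots,x_q$ and functions
$(f_S)_{S\subset[q]}$:
\begin{equation}
\label{eq:separation}
\forall i\in[q],\quad\min_{S\ni i}f_S(x_i)>\max_{S\not\ni i}f_S(x_i).
\end{equation}
It holds if the functions $f_S$ shatter $q$ tests, of either kind, located at
the points $x_i$. Conversely, if it holds, then they shatter the tests
$(x_i,t_i,\ge)$, where $t_i$ is the left-hand side. This proves the first
assertion, and shows that $\Pdim(\cF)\ge q$ if and only if
(\ref{eq:separation}) can be satisfied within $\cF$. Now (\ref{eq:separation})
is an open condition on finitely many values, so that it can be satisfied within
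$\cF$ whenever it can be satisfied within the closure. Finally, if it holds for
the functions $x\mapsto\phi_x(f_S(x))$, then it holds for the functions $f_S$.
\end{proof}

The next lemma treats vectors as candidates and coordinates as voters. The
measure $p$ in its proof is a maximal lottery in the sense of Fishburn
\cite{Fis84}.

\begin{lemma}[Dominating list]
\label{lemma:list}
For $v,w\in\R^m$, let $D(w,v)=|\{r\in[m]:w_r\ge v_r\}|$. Every nonempty compact
set $V\subset\R^m$ has a subset $W$ of cardinality at most $2^m$ such that
$$
\forall v\in V,\;\;\exists w\in W,\quad D(w,v)\ge\frac m{12}.
$$
\end{lemma}

\begin{proof}
Suppose first that $V$ is finite. The game with the antisymmetric payoff
$D(w,v)-D(v,w)$ has value $0$, and $D(w,v)+D(v,w)\ge m$. Hence there is a
probability measure $p$ on $V$ such that $\E_{w\sim p}[D(w,v)]\ge\frac m2$ for
all $v\in V$. For $r\in[m]$, let
$$
a_r=\max\left\{t:\;p\{w:w_r\ge t\}\ge\tfrac14\right\},
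$$
so that $p\{w:w_r>a_r\}<\frac14$. Let $W$ contain one vector of $V$ for each of
the sets $\{r:w_r\ge a_r\}$ that occur for $w\in V$. Then $|W|\le2^m$.

Given $v\in V$, let $R=\{r:v_r\le a_r\}$. We have
$$
\frac m2\le\E_{w\sim p}[D(w,v)]\le|R|+\frac{m-|R|}4,
$$
so that $|R|\ge\frac m3$. Under $p$, the expected number of indices $r\in R$
such that $w_r\ge a_r$ is at least $\frac{|R|}4\ge\frac m{12}$. Some $w\in V$
has at least that many such indices, and its representative in $W$ has the same
ones. Since $v_r\le a_r$ on $R$, this proves the finite case.

In the general case, associate with each $v\in V$ the set of the tuples in
$V^{2^m}$ having a term $w$ with $D(w,v)\ge\frac m{12}$. These sets are closed.
By the finite case, every finite collection of them has a common point. Since
$V^{2^m}$ is compact, all of them have a common point.
\end{proof}

\begin{lemma}[Coding of an index]
\label{lemma:coding}
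For every $r\in\N^*$, there exists a function $\Phi$ from the $(3r+6)$-tuples of
infinite binary sequences into $\N^*$ with the following property. Let $\Sigma$
be a finite set of such sequences, $M\in\N^*$, and $N$ the number of distinct
prefixes of length $M$ in $\Sigma$. If $N\ge2$ and $M\le N^r$, then $\Phi$ takes
the value $M$ on $\Sigma^{3r+6}$.
\end{lemma}

\begin{proof}
We first show that for every $q\in\N^*$, there is a function $\phi_q$ from
$(\{0,1\}^q)^{3r+4}$ into $\N^*$ with the following property: for every
$P\subset\{0,1\}^q$ whose cardinality $N$ satisfies $N\ge2$ and $q\le N^r$, it
takes all the values $M\le N^r$ on $P^{3r+4}$.

Draw the values of $\phi_q$ independently, giving the probability
$\frac1{M(M+1)}$ to each $M\in\N^*$. For $M\le N^r$, this probability is at
least $\frac12N^{-2r}$. A given pair $(P,M)$ thus violates the property with
probability at most
$$
\exp\left(-\tfrac12N^{r+4}\right)\le\exp\left(-4N^{r+1}\right).
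$$
For a given $N$ such that $q\le N^r$, the number of pairs is at most
$2^{qN}N^r\le\exp(2N^{r+1})$. The probability of a violation is therefore at
most $\sum_{N\ge2}\exp(-2N^2)<1$, and $\phi_q$ exists.

Define $\Phi$ as follows. If the first two sequences of the tuple are equal, its
value is $1$. Otherwise, let $q$ be the first position at which they differ, and
apply $\phi_q$ to the prefixes of length $q$ of the other $3r+4$ sequences.

Given $\Sigma$ and $M$, let $q$ be the smallest length at which $\Sigma$ has $N$
distinct prefixes, and let $P$ be the set of these prefixes. Then
$1\le q\le M\le N^r$. By minimality of $q$, two members of $\Sigma$ differ for
the first time at position $q$. Follow them with $3r+4$ members of $\Sigma$
whose prefixes are mapped to $M$ by $\phi_q$. The value of $\Phi$ on this tuple
is $M$.
\end{proof}

\end{document}
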